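\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\title[Normal approximation for Jack measures]{A short proof of the error bound in the normal approximation for Jack measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bound of Chen, Rai\v{c} and Th\`anh on the Kolmogorov distance between the Jack deformation of the character ratio and the normal law. The proof uses only moments of order at most four and treats all values of the Jack parameter at once. It lowers the constant and removes the logarithmic factor, and so establishes the bound conjectured by Fulman in 2004. We also recover their non-uniform bound, again without the logarithm.
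\end{abstract}

\maketitle

\section{Introduction and main results}

The irreducible representations of the symmetric group on $n$ letters are indexed by the partitions $\lambda$ of $n$, and the Plancherel measure gives $\lambda$ the weight $\dim(\lambda)^2/n!$. Identify $\lambda$ with its diagram, with row lengths $\lambda_i$ and column lengths $\lambda_j'$. A box $s=(i,j)$ has arm $a(s)=\lambda_i-j$ and leg $l(s)=\lambda_j'-i$. By the hook formula, the Plancherel measure is the case $\alpha=1$ of the Jack$_\alpha$ measure
\[
\Prob_\alpha(\{\lambda\})=\frac{\alpha^n n!}{\prod_{s\in\lambda}(\alpha a(s)+l(s)+1)(\alpha a(s)+l(s)+\alpha)},\qquad \alpha>0 .
\]
For $\lambda$ drawn from this measure, put
\begin{equation}\label{defW}
W_{n,\alpha}=\frac{\alpha\sum_i\binom{\lambda_i}{2}-\sum_j\binom{\lambda_j'}{2}}{\sqrt{\alpha\binom n2}} .
\end{equation}
When $\alpha=1$, this is $\binom n2^{1/2}$ times the character ratio of $\lambda$ at a transposition, whose asymptotic normality is due to Kerov \cite{K93}.

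For fixed $\alpha$, Fulman obtained the rate $n^{-1/4}$ in the Kolmogorov distance \cite{F04}, and later the rate $n^{-1/2}$ \cite{F06}. Shao and Su \cite{SS} proved the latter for $\alpha=1$ with an explicit constant. Fulman \cite{F04} conjectured that the distance is at most a universal multiple of
\[
\delta_{n,\alpha}=\max\Bigl\{\frac1{\sqrt n},\frac{\sqrt{\bar\alpha}}{n}\Bigr\},\qquad\text{where } \bar\alpha=\max\{\alpha,1/\alpha\}.
\]
Fulman and Goldstein \cite{FG} proved this for the Wasserstein distance. For the Kolmogorov distance, the main theorem of Chen, Rai\v{c} and Th\`anh \cite[Theorem 1.1]{CRT} gives the bound
\begin{equation}\label{old}
8.2\max\Bigl\{\frac1{\sqrt n},\frac{\sqrt{\bar\alpha}\,\log n}{n}\Bigr\},\qquad n\ge3,\ \alpha>0 .
\end{equation}
The conjectured rate is also known for $\bar\alpha\ge n^{1+\epsilon}$, with a constant depending on $\epsilon$ \cite{CGR,CRT}. Non-uniform bounds appear in \cite{CRT} and, for $\bar\alpha\le n/\log^2n$, in Th\`anh and Tu \cite{TT}. As far as we know, the conjecture has remained open when $\bar\alpha$ is close to $n$.

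In what follows, $Z$ is a standard normal variable, $\Phi$ is its distribution function, and $d(W)=\sup_x|\Prob(W\le x)-\Phi(x)|$. Note that $d(-W)=d(W)$.

\begin{thm}\label{main}
For all $n\ge3$ and $\alpha>0$,
\[
\sup_{x\in\mathbb R}|\Prob_\alpha(W_{n,\alpha}\le x)-\Phi(x)|\le 7.7\,\delta_{n,\alpha}.
\]
\end{thm}

Since $\log n>1$, Theorem \ref{main} contains \eqref{old}. It also proves Fulman's conjecture.

As in \cite{FG,CRT}, we zero-bias one step of Kerov's growth process and apply Stein's method to the resulting variable. The difficulty is to pass from that variable back to $W_{n,\alpha}$. In \cite{CRT} this is done by truncating the difference of the two. That requires tail estimates for the first row and column of $\lambda$, and it produces the logarithm. We zero-bias the \emph{next} step of the process instead of the last one. The difference is then a noise added to $W_{n,\alpha}$, whose second moment given $\lambda$ is explicit and nearly constant. Chebyshev's inequality is enough to remove such a noise (Lemma \ref{smooth}).

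The proof of Theorem \ref{main} ends with Section \ref{sec:unif}. In Section \ref{sec:nonunif} we add one tail estimate and obtain the following.

\begin{thm}\label{nonunif}
There are universal constants $C,\kappa>0$ such that, for $n\ge3$, $n^{-2}\le\alpha\le n^2$ and $x\in\mathbb R$,
\[
|\Prob_\alpha(W_{n,\alpha}\le x)-\Phi(x)|\le C\,\delta_{n,\alpha}\exp\bigl(-\kappa\sqrt{|x|}\,\log(1+|x|)\bigr).
\]
\end{thm}

\begin{rem}
Let $p\ge2$. For $x\le p$ we have $x^p\le p^p\le(p/\log p)^{2p}$. For $x>p$,
\[
x^pe^{-\kappa\sqrt x\log(1+x)}\le\sup_{t>0}t^{2p}e^{-\kappa t\log p}=\Bigl(\frac{2p}{e\kappa\log p}\Bigr)^{2p}.
\]
So the bound in Theorem \ref{nonunif} is at most $B^p(p/\log p)^{2p}\delta_{n,\alpha}/(1+|x|^p)$ for a universal $B$. This contains \cite[Theorem 1.2]{CRT}, which has $(p^2/\log p)^p$ in place of $(p/\log p)^{2p}$ and the maximum in \eqref{old} in place of $\delta_{n,\alpha}$.
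\end{rem}

\section{A smoothing inequality for dependent noise}

Classical smoothing inequalities, such as \cite[Lemma 11.4]{BR}, bound $d(W)$ in terms of $d(W+\xi)$ when $\xi$ is independent of $W$. The next lemma replaces independence by control of the conditional second moment. Its proof lets $d(W)$ reappear on the right with a coefficient less than one. This device comes from the classical inequalities and from the inductive and recursive forms of Stein's method \cite{Bol,F06,CRX}.

\begin{lem}\label{smooth}
Let $W$ be measurable with respect to a $\sigma$-field $\F$, and let $\xi$ satisfy $0<\E\xi^2<\infty$. Put $v=\E(\xi^2\mid\F)$ and $\rho=\sqrt{\E v}$. Then
\[
7\,d(W)\le 9\,d(W+\xi)+12\rho+\frac{\E|v-\rho^2|}{2\rho^2}.
\]
\end{lem}

\begin{proof}
Fix $x$, and let $\varepsilon=3\rho$ and
\[
h(w)=\frac{\one(w\le x)}{(x+\varepsilon-w)^2}.
\]
If $W\le x$ and $W+\xi>x+\varepsilon$, then $\xi^2h(W)\ge1$. Therefore
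\begin{equation}\label{s1}
\Prob(W\le x)\le\Prob(W+\xi\le x+\varepsilon)+\E[v\,h(W)].
\end{equation}
The first term is at most $\Phi(x)+\varepsilon/\sqrt{2\pi}+d(W+\xi)$.

For the second, note that $0\le h\le\varepsilon^{-2}$ and $\int h=1/\varepsilon$. For $0<t<\varepsilon^{-2}$ the set $\{h>t\}$ is an interval, so $\Prob(h(W)>t)\le\Prob(h(Z)>t)+2d(W)$. Integrating over $t$ gives
\[
\E h(W)\le\E h(Z)+\frac{2d(W)}{\varepsilon^2}\le\frac1{\varepsilon\sqrt{2\pi}}+\frac{2d(W)}{\varepsilon^2}.
\]
Also
\[
\E[v\,h(W)]\le\rho^2\,\E h(W)+\frac{\E(v-\rho^2)_+}{\varepsilon^2}=\rho^2\,\E h(W)+\frac{\E|v-\rho^2|}{2\varepsilon^2}.
\]
Thus \eqref{s1} yields
\[
\Prob(W\le x)-\Phi(x)\le d(W+\xi)+\frac{10\rho}{3\sqrt{2\pi}}+\frac29\,d(W)+\frac{\E|v-\rho^2|}{18\rho^2}.
\]
The same argument for $(-W,-\xi)$ at $-x$ bounds $\Phi(x)-\Prob(W<x)$ by the same quantity. Hence the right side bounds $d(W)$. Multiply by $9$ and use $\sqrt{2\pi}>5/2$.
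\end{proof}

\section{A Kolmogorov bound from one zero-biased step}

We use two standard facts. First, if $\eta$ is bounded with mean zero and variance $\sigma^2>0$, its zero-bias law \cite{GR} is the law with density $t\mapsto\E[\eta\one(\eta>t)]/\sigma^2$. A variable $\xi$ with this law satisfies
\begin{equation}\label{zb}
\E[\eta g(\eta)]=\sigma^2\,\E g'(\xi)\qquad\text{for all absolutely continuous } g.
\end{equation}
Second, the function $f_x(w)=\sqrt{2\pi}\,e^{w^2/2}\,\Phi(w\wedge x)(1-\Phi(w\vee x))$ satisfies
\begin{equation}\label{stein}
f_x'(w)-wf_x(w)=\one(w\le x)-\Phi(x),\qquad 0<f_x\le\frac{\sqrt{2\pi}}4,\qquad|f_x'|\le1;
\end{equation}
see \cite[Lemmas 2.2 and 2.3]{CGS}.

\begin{thm}\label{general}
Let $W$ and $\eta$ be bounded, with $W$ measurable with respect to $\F$ and $\E W^2=1$. Put $U=W+\eta$. Suppose that, for a constant $\sigma>0$,
\begin{equation}\label{hyp}
\E(\eta\mid\F)=0,\qquad\E(\eta^2\mid\F)=\sigma^2,\qquad\E(\eta\mid U)=\sigma^2\,\E(W\mid U).
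\end{equation}
Let $v=\E(\eta^4\mid\F)/(3\sigma^2)$ and $\rho=\sqrt{\E v}$. Then
\[
7\,d(W)\le9\sqrt{\rho^2+\sigma^2}+17.7\rho+\frac{\sqrt{\Var v}}{2\rho^2}.
\]
\end{thm}

\begin{proof}
Given $\F$, draw $\xi$ independently of $\eta$ from the zero-bias law of the conditional law of $\eta$. Put $Y=W+\xi$. Applying \eqref{zb} conditionally with $g(t)=t^3$ gives $\E(\xi^2\mid\F)=v$, and hence $\E(\xi-\eta)^2=\rho^2+\sigma^2$. The last condition in \eqref{hyp}, followed by \eqref{zb} with $g(t)=f(W+t)$, gives
\begin{equation}\label{id}
\E[Wf(U)]=\sigma^{-2}\,\E[\eta f(W+\eta)]=\E f'(Y)
\end{equation}
for absolutely continuous $f$. By \eqref{stein} and \eqref{id},
\begin{equation}\label{diff}
\Prob(Y\le x)-\Phi(x)=\E\bigl[W\bigl(f_x(U)-f_x(Y)\bigr)\bigr]-\E[\xi f_x(Y)].
\end{equation}
The bounds in \eqref{stein} and the Cauchy--Schwarz inequality now show that
\[
d(Y)\le\E|W(\xi-\eta)|+\frac{\sqrt{2\pi}}4\,\E|\xi|\le\sqrt{\rho^2+\sigma^2}+0.63\rho .
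\]
Insert this in Lemma \ref{smooth}.
\end{proof}

\begin{rem}
The estimate of $d(Y)$ is the usual one for a zero-biased variable; compare \cite[Theorem 3.1(i)]{CRT} and the proof of \cite[Theorem 3.27]{Ross}.
\end{rem}

\section{Proofs of the main results}

Kerov's growth process \cite{K00} is a Markov chain $\lambda(0)=\varnothing,\lambda(1),\lambda(2),\dots$ that adds one box at each step, such that $\lambda(k)$ has the Jack$_\alpha$ law on partitions of $k$. Give the box $s=(i,j)$ the content
\[
c(s)=(j-1)\sqrt\alpha-(i-1)/\sqrt\alpha,
\]
and let $X_k$ be the content of the $k$th box added. Let $\F_k$ be generated by $\lambda(0),\dots,\lambda(k)$, and write
\[
\gamma=\sqrt\alpha-\frac1{\sqrt\alpha},\qquad S_k=\sum_{j\le k}X_j,\qquad Q_k=\sum_{j\le k}(X_j^2+\gamma X_j),\qquad N=\binom n2 .
\]
By \eqref{defW}, we may take $W_{n,\alpha}=S_n/\sqrt N$. We need the following known identities, valid for $k\ge0$:
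\begin{gather}
\E(X_{k+1}\mid\F_k)=0,\qquad\E(X_{k+1}^2\mid\F_k)=k,\label{m2}\\
\E(X_{k+1}^4\mid\F_k)=3Q_k+\binom{k+1}2+k\gamma^2,\label{m4}\\
\E(X_{k+1}\mid S_{k+1})=\frac{2S_{k+1}}{k+1}.\label{back}
\end{gather}
They are due to Kerov, Lassalle \cite{La} and Fulman, and are collected in \cite[Lemmas 3.2 and 3.3]{F06}, where the contents are $\sqrt\alpha$ times ours. The Appendix derives them in a few lines from Kerov's description of the chain.

\subsection{The uniform bound}\label{sec:unif}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\F=\F_n$, $W=S_n/\sqrt N$ and $\eta=X_{n+1}/\sqrt N$. By \eqref{m2}, $\E W^2=1$, and the first two conditions in \eqref{hyp} hold with $\sigma^2=n/N=2/(n-1)$. By \eqref{back},
\[
\E(\eta\mid U)=\frac2{n+1}\,U,\qquad \E(W\mid U)=\frac{n-1}{n+1}\,U,
\]
which gives the third.

It remains to find the mean and variance of $v=\E(X_{n+1}^4\mid\F_n)/(3nN)$. By \eqref{m2}, $Q_k-\binom k2$ is a martingale with mean zero. So \eqref{m4} gives $\E X_{k+1}^4=k(2k-1+\gamma^2)$. With $b=2n-1+\gamma^2$, it follows that
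\[
\rho^2=\frac b{3N}\ge\frac4{3n},\qquad\sigma^2=\frac{3n}{b}\,\rho^2\le2\rho^2 .
\]
Martingale increments are orthogonal, so
\[
\Var Q_n\le\sum_{k=0}^{n-1}\E(X_{k+1}^2+\gamma X_{k+1})^2\le2\sum_{k=0}^{n-1}\bigl(\E X_{k+1}^4+\gamma^2k\bigr)\le4bN.
\]
Using \eqref{m4} again, and then $1/n\le3\rho^2/4$, we get
\begin{equation}\label{varv}
\Var v=\frac{\Var Q_n}{n^2N^2}\le\frac{12\rho^2}{n^2}\le9\rho^6 .
\end{equation}
Theorem \ref{general} now gives $7d(W)\le(9\sqrt3+17.7+1.5)\rho\le35\rho$, that is, $d(W)\le5\rho$. Finally, $\gamma^2\le\bar\alpha-1$ and $n\ge3$, so
\begin{equation}\label{rho}
\rho^2\le\frac4{3n}+\frac{2\bar\alpha}{3n(n-1)}\le\frac4{3n}+\frac{\bar\alpha}{n^2}\le\frac73\,\delta_{n,\alpha}^2 .
\end{equation}
Since $5\sqrt{7/3}<7.7$, the theorem follows.
\end{proof}

\subsection{The non-uniform bound}\label{sec:nonunif}

We first bound the tails of $W_{n,\alpha}$. The product in the proof is the one Kerov uses to define $z$-measures \cite[Corollary 7.7]{K00}, and the truncation is in the manner of Fuk and Nagaev \cite{FN}.

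\begin{lem}\label{tail}
If $n\ge3$, $\bar\alpha\le n^2$ and $t\ge2$, then $\Prob_\alpha(|W_{n,\alpha}|>t^2)\le3e\,(t/2)^{-t/2}$.
\end{lem}

\begin{proof}
Let $y_k=X_k/\sqrt N$ and $M=\max_{k\le n}|y_k|$. For $|\theta|\le1$, the product $\Pi_\theta=\prod_{k\le n}(1+\theta y_k+y_k^2)$ is positive, and \eqref{m2} gives
\[
\E\Pi_\theta=\prod_{k\le n}\Bigl(1+\frac{k-1}N\Bigr)\le e.
\]

If $M>t$, then the first row or the first column of $\lambda(n)$ ends in a box with $|c(s)|/\sqrt N>t$. Along that row or column, $|c(s)|/\sqrt N$ rises from $0$ in steps of at most $n/\sqrt N\le2$. So it exceeds $t/2$ in at least $t/4$ boxes, and $\Pi_0\ge(t/2)^{t/2}$. By Markov's inequality, $\Prob(M>t)\le e(t/2)^{-t/2}$.

Next take $\theta=2t^{-1}\log t<1$. For $|y|\le t$, the exponential series gives
\[
e^{\theta y}\le1+\theta y+y^2t^{-2}e^{\theta t}=1+\theta y+y^2.
\]
Thus $e^{\pm\theta W_{n,\alpha}}\le\Pi_{\pm\theta}$ on $\{M\le t\}$, and
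\[
\Prob(|W_{n,\alpha}|>t^2,\,M\le t)\le2e\cdot e^{-\theta t^2}=2e\,t^{-2t}.
\]
Adding the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonunif}]
Keep the notation of the proofs of Theorems \ref{general} and \ref{main}. Here $\delta_{n,\alpha}\le1$, so $\rho\le2$ by \eqref{rho}. For $x\ge0$, write $\psi(x)$ for any function $C\exp(-\kappa\sqrt x\log(1+x))$ with universal $C,\kappa>0$, which may change at each occurrence. Thus $\psi(x/4)$, $\sqrt{\psi(x)}$ and $\sum_{j\ge0}\psi(x+j)$ are all at most $\psi(x)$.

By Theorem \ref{main} and \eqref{rho}, it suffices to prove the bound $\rho\psi(|x|)$ for $|x|\ge16$. We take $x\ge16$. For negative $x$, use $(-W,-\eta,-\xi)$ and pass to one-sided limits.

Since $U=\sqrt{(n+1)/(n-1)}\,W_{n+1,\alpha}$, Lemma \ref{tail} gives
\[
\Prob(|W|>u)+\Prob(|U|>u)\le\psi(u),\qquad u\ge0.
\]
In particular, $\E W^4$ is bounded by a universal constant. For a bounded interval $I\subset[u,\infty)$, apply \eqref{id} to $f(w)=\int_{-\infty}^w\one(t\in I)\,dt$ to get
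\begin{equation}\label{dens}
\Prob(Y\in I)\le|I|\,\E[|W|\one(U>u)]\le|I|\,\psi(u).
\end{equation}
Summing over unit intervals gives $\Prob(Y>u)\le\psi(u)$.

\emph{From $Z$ to $Y$.} The formula for $f_x$, equation \eqref{stein} and the Mills ratio bound show that, on $(-\infty,x/2]$,
\[
f_x+|f_x'|\le Cxe^{x^2/8}(1-\Phi(x))\le\psi(x).
\]
The event $A=\{U\vee Y>x/2\}$ has probability at most $\psi(x)$. By \eqref{diff} and two applications of the Cauchy--Schwarz inequality,
\[
|\Prob(Y\le x)-\Phi(x)|\le\E\bigl[(|W||\xi-\eta|+|\xi|)(\psi(x)+\one(A))\bigr]\le\rho\,\psi(x).
\]

\emph{From $Y$ to $W$.} As in \cite{CS}, we use a non-uniform concentration inequality. Let $H=\{v\le2\rho^2\}$. By \eqref{varv} and Chebyshev's inequality, $\Prob(H^c)\le9\rho^2$. On $H$ we have $\Prob(|\xi|\le2\rho\mid\F)\ge1/2$. Since $x/2-2\rho\ge x/4$, \eqref{dens} shows that, for every bounded interval $I\subset[x/2,\infty)$,
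\begin{equation}\label{conc}
\Prob(W\in I,\,H)\le2\,\Prob(\operatorname{dist}(Y,I)\le2\rho)\le(|I|+4\rho)\,\psi(x).
\end{equation}
If exactly one of $W\le x$ and $Y\le x$ holds, then $|\xi|\ge|W-x|$. If also $W\le x/2$, then $Y>x$ and $\xi>1$. Hence, by the conditional Chebyshev inequality,
\begin{align*}
|\Prob(W\le x)-\Prob(Y\le x)|\le{}&\Prob(\xi>1,\,Y>x)+\Prob(H^c,\,W>x/2)\\
&+\E\Bigl[\min\Bigl\{1,\frac{2\rho^2}{(W-x)^2}\Bigr\}\one(H,\,W>x/2)\Bigr].
\end{align*}
The first two terms are at most $\rho\psi(x)$, by the Cauchy--Schwarz inequality. By \eqref{conc}, the third equals
\[
\int_0^1\Prob\bigl(H,\ W>x/2,\ |W-x|<\rho\sqrt{2/t}\bigr)\,dt\le\psi(x)\int_0^1\bigl(2\rho\sqrt{2/t}+4\rho\bigr)\,dt\le\rho\,\psi(x).\qedhere
\]
\end{proof}

\appendix
\section{The moment identities}

We derive \eqref{m2}--\eqref{back}. For a partition $\lambda$, let
\[
G_\lambda(z)=\frac{\prod_{s\text{ removable from }\lambda}(z-c(s)-\gamma)}{\prod_{s\text{ addable to }\lambda}(z-c(s))}.
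\]
Kerov \cite[Theorem 6.7, Lemma 7.2 and Theorem 7.5]{K00} identifies the forward and backward transition probabilities of his chain with the partial fraction coefficients of $G_\lambda$ and $1/G_\lambda$. In our scaling, his formulas read
\begin{equation}\label{kerov}
\begin{aligned}
G_{\lambda(k)}(z)&=\E\Bigl(\frac1{z-X_{k+1}}\Bigm|\F_k\Bigr),\\
\frac1{G_{\lambda(k)}(z)}&=z-k\,\E\Bigl(\frac1{z-X_k-\gamma}\Bigm|\lambda(k)\Bigr)\qquad(k\ge1).
\end{aligned}
\end{equation}
We have $G_\varnothing(z)=1/z$, and adding a box of content $c$ multiplies $G_\lambda(z)$ by
\[
\frac{(z-c)(z-c-\gamma)}{(z-c-\sqrt\alpha)(z-c+1/\sqrt\alpha)}=\Bigl(1-\frac1{(z-c)(z-c-\gamma)}\Bigr)^{-1}.
\]
As $z\to\infty$,
\[
\frac1{(z-c)(z-c-\gamma)}=\frac1{z^2}+\frac{2c+\gamma}{z^3}+\frac{3c^2+3\gamma c+\gamma^2}{z^4}+O(z^{-5}).
\]
Multiplying over the $k$ boxes of $\lambda(k)$ gives
\[
zG_{\lambda(k)}(z)=1+\frac k{z^2}+\frac{2S_k+k\gamma}{z^3}+\frac{3Q_k+k\gamma^2+\binom{k+1}2}{z^4}+O(z^{-5}).
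\]
Comparison with the first formula in \eqref{kerov} gives \eqref{m2} and \eqref{m4}. The coefficient of $z^{-3}$ in the reciprocal series is $-(2S_k+k\gamma)$. So the second formula gives $k\,\E(X_k\mid\lambda(k))=2S_k$, which implies \eqref{back}.

\end{document}
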